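# A perturbative expansion with uniform error bounds for the information carried by a non-linear two layer neural network

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mutual information between the Gaussian input and the noisy output of a two layer network with $N$ output units and transfer function $y+g\varphi(y)$. We prove that it has an asymptotic expansion to all orders in $g$. For polynomial and hyperbolic tangent non-linearities, the error after order $k$ is at most $K_kN|g|^{k+1}$. The constant needs only an upper bound on the variances of the local fields and of the output noise. It does not otherwise depend on the couplings, the input correlations or the size of the network, and it stays bounded as the noise vanishes. For a cubic non-linearity, a suitable truncation has error at most $KN\exp(-c|g|^{-1/2})$. We also give the second order term in closed form, and show that a saturating transfer function of any strength cannot increase the information.

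Keywords: Information theory, Mutual information, Perturbation theory, Infomax

## 1 Introduction

This work asks how accurately perturbation theory describes the information transmitted by a weakly non-linear network with input and output noise.

Korutcheva, Del Prete and Nadal [1] computed the first order term, for a non-linearity $g$ that is small compared with the output noise variance $b$. Korutcheva and Del Prete [2] then gave formal diagrammatic rules for every order, and an approximate second order term in the cubic case. Neither work bounds the remainder. Their series is organized in powers of $g/b$, and the second order term of [2] grows as $N^2$. Its range of validity therefore appears to shrink as the noise decreases or the network grows.

Later results concern other regimes. Replica formulas give the limit $N\to\infty$ for strong non-linearities, but require random couplings [3, 4]. Approximations by the Fisher information concern large populations encoding an input of much lower dimension [5]. High-dimensional Laplace expansions require the dimension to be small compared with the large parameter [6].

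Here we prove an expansion to all orders for arbitrary deterministic couplings. Its range of validity is independent of $N$ and persists as $b\to0$. The covariance of the local fields may be singular, and may have eigenvalues of order $N$.

We use the covariance formula of Helffer and Sjöstrand [7], which has already given dimension-independent expansions for weakly coupled lattice systems [8]. Our posterior distribution is in general not log-concave, and its interactions need not decay. We therefore estimate the perturbation series jointly in the signal and the noise, where the measure is exactly Gaussian. We then restore log-concavity by changing the network only at rare units.

Section 2 defines the model. Section 3 derives the series and states the main theorem, which is proved in Section 4. Section 5 treats polynomial non-linearities, and Section 6 evaluates the first two orders. Section 7 determines the sign of the correction, a question left open in [1].

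## 2 The network model

The input $x$, the input noise $\nu$ and the output noise $z$ are independent centered Gaussian vectors, with covariances $C$, $b_0 1$ and $1$. The $N$ outputs are

$$V_i=G_i(h_i)+\sqrt b\,z_i,\qquad h=J(x+\nu),\qquad G_i(y)=y+g\varphi_i(y). \tag{1}$$

As in [1] we set

$$A=J(C+b_0)J^T,\qquad B=b_0JJ^T .$$

We write $I(g)=I(x;V)$, measured in nats. The linear channel carries

$$I_0=\tfrac12\ln\det(A+b)-\tfrac12\ln\det(B+b).$$

We assume that the $\varphi_i$ are smooth and that, for some $a>0$, an integer $p\ge1$ and numbers $M_l$,

$$A_{ii}\le a,\qquad 0<b\le a,\qquad |\varphi_i^{(l)}(y)|\le M_l(1+|y|)^p\quad(l\ge1). \tag{2}$$

**The positive constants $K,c,g_0$ depend only on $a$, $p$, $(M_l)$ and any displayed subscripts.** The values of $K$ and $c$ may change from line to line.

Two quantities enter the error. The first is the effective number of channels,

$$d=\operatorname{tr}A(A+b)^{-1}\le N .$$

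The second measures how flat the transfer functions can become. Let $q_i\le\infty$ be the number of zeros of $G_i'$, let $\ln_-u=\max(0,-\ln u)$, and put

$$\Lambda=\max_i\ \min\Big\{\ln(1+1/b),\ \ \ln(1+q_i)+\int e^{-y^2/4a}\ln_-|G_i'(y)|\,dy\Big\}. \tag{3}$$

We always have $\Lambda\le\ln(1+1/b)$. In the following cases $\Lambda\le K$, independently of $b$:

- The slopes satisfy $|g\varphi_i'|\le1/2$.
- The $\varphi_i$ are polynomials and $|g|\le g_0$ (see Section 5).
- $G(y)=\tanh(\beta y)/\beta$ with $0<\beta\le1$. Here $g=\beta^2$ and $\varphi=(\tanh\beta y-\beta y)/\beta^3$. Assumption (2) holds with $p=2$ uniformly in $\beta$, and $\ln_-G'(y)\le2|y|$.

## 3 The mutual information

### 3.1 Output entropy and equivocation

We treat the two entropies together. For $R=A$ or $R=B$, write

$$h=s+R^{1/2}\xi,\qquad s=(A-R)^{1/2}\xi',$$

where $\omega=(\xi',\xi,z)$ is a standard Gaussian vector. Define

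$$\mathcal I_R=I(h;V\mid s),\qquad S=R(R+b)^{-1}.$$

Up to the entropy of the noise, $\mathcal I_A$ is the output entropy and $\mathcal I_B$ is the equivocation. Hence

$$I=\mathcal I_A-\mathcal I_B .$$

In both cases $0\preceq S\prec1$ and $\operatorname{tr}S\le d$. We fix $R$ and usually omit it.

For matrix-valued functions of $\omega$ we use the scalar product $\langle X,W\rangle=\mathbb E\operatorname{tr}X^TW$ and its norm $\|\cdot\|$. A star denotes the adjoint for the Gaussian measure.

### 3.2 The derivative of the information

We shall need a slightly more general output noise, $V_i=G_i(h_i)+\sqrt b\,\psi(z_i)$. Here $\psi(0)=0$ and $\tau=1/\psi'\ge1$ is smooth with bounded derivatives. If $e^{-\rho}$ is the density of $\psi(z_i)$, then

$$\sigma(z):=\rho'(\psi(z))=z\tau-\tau',\qquad \lambda(z):=\rho''(\psi(z))=\tau(\tau+z\tau'-\tau''). \tag{4}$$

Gaussian noise corresponds to $\tau=\lambda=1$ and $\sigma=z$.

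Given $(s,V)$, the variable $\zeta=(1-S)^{-1/2}\xi$ has density proportional to $e^{-U}$, where

$$U=\tfrac12|\xi|^2+\sum_j\rho\big((V_j-G_j(h_j))/\sqrt b\big).$$

We have $(1-S)^{1/2}R^{1/2}=\sqrt b\,S^{1/2}$. In the variables $\omega$, the gradient in $\zeta$ at fixed $(s,V)$ is therefore

$$\nabla=(1-S)^{1/2}\partial_\xi-S^{1/2}\operatorname{diag}\big(G_j'(h_j)\tau(z_j)\big)\partial_z . \tag{5}$$

The Hessian of $U$ is $1-S+S^{1/2}\operatorname{diag}(\mu_j)S^{1/2}$, with

$$\mu_j=G_j'(h_j)^2\lambda(z_j)-\sqrt b\,G_j''(h_j)\sigma(z_j).$$

We define

$$\mathcal A=\nabla^*\nabla+1-S+S^{1/2}\operatorname{diag}(\mu_j)S^{1/2}. \tag{6}$$

This operator acts on each column of a matrix-valued function, with $\nabla^*\nabla$ acting entrywise. No negative power of $b$ occurs in (5) or (6). By conditioning on $(s,V)$, the Gaussian adjoint $\nabla^*$ is also the adjoint for each posterior distribution.

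We use the following known result [7, 9].

> *Let $U$ be smooth on $\mathbb R^N$, with Hessian at least $m>0$. Then $\mathcal A=\nabla^*\nabla+\operatorname{Hess}U$ is essentially self-adjoint on smooth compactly supported vector fields, for the probability measure proportional to $e^{-U}$. Moreover $\mathcal A\succeq m$, and $\operatorname{Cov}(f,f')=\langle\nabla f,\mathcal A^{-1}\nabla f'\rangle$ whenever $f,f'$ and their gradients are square integrable.*

Now let $G_i(y)=y+t\varphi_i(y)$, and set

$$\Phi=\operatorname{diag}\varphi_i'(h_i),\qquad X=S^{1/2}\Phi,\qquad Y=S^{1/2}\operatorname{diag}\big(G_i'(h_i)\lambda(z_i)\big).$$

**Lemma 1.** *Suppose that the $\varphi_i'$ have compact support, and that $\mu_j\ge1/16$ everywhere for $t$ in an interval. Then $\mathcal I$ is absolutely continuous on this interval. For almost every $t$, and every smooth $W$ with $W,\mathcal AW\in L^2$,*

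$$\Big|\frac{d\mathcal I}{dt}-\langle X,W\rangle\Big|\le16\,\|X\|\,\|\mathcal AW-Y\| . \tag{7}$$

*Proof.* The density $P=P(V|s)$ satisfies

$$\partial_tP=-\operatorname{div}\big(P\,\mathbb E[\varphi(h)|s,V]\big),\qquad \partial_{V_i}\ln P=-b^{-1/2}\,\mathbb E[\sigma(z_i)|s,V].$$

The $\varphi_i$ are bounded, so $\partial_t\ln P$ and $\partial_V\ln P$ are bounded in $L^2(P)$. So is $\ln P$, because $P$ is bounded and $V-s$ has bounded second moments. We may therefore differentiate the entropy and integrate by parts. Since $\mathbb E[\varphi_i(h_i)\sigma(z_i)]=0$, this gives

$$\frac{d\mathcal I}{dt}=\sum_i\mathbb E\operatorname{Cov}\big(b^{-1/2}\varphi_i(h_i),\,-\sigma(z_i)\ \big|\ s,V\big).$$

By (5), the gradients of the two arguments are the $i$-th columns of $X$ and $Y$. The Hessian of $U$ is at least $1/16$, so the derivative equals $\langle X,\mathcal A^{-1}Y\rangle$.

For almost every $(s,V)$, both $W$ and $\mathcal AW$ are square integrable for the posterior. By essential self-adjointness, $W$ is then in the domain of $\mathcal A$. Thus $\mathcal A^{-1}Y-W=\mathcal A^{-1}(Y-\mathcal AW)$, and (7) follows. ∎

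### 3.3 The perturbative series

The network (1) need not satisfy the hypotheses of Lemma 1. The lemma nevertheless suggests that we expand $\langle X,\mathcal A^{-1}Y\rangle$. For Gaussian noise, $Y=S^{1/2}+tX$ and $\nabla=\nabla_0+t\nabla_1$, where

$$\nabla_0=(1-S)^{1/2}\partial_\xi-S^{1/2}\partial_z,\qquad \nabla_1=-S^{1/2}\Phi\,\partial_z .$$

Accordingly $\mathcal A=\mathcal A_0+t\mathcal A_1+t^2\mathcal A_2$, with

$$\begin{aligned}
\mathcal A_0&=1+L,\qquad L=\nabla_0^*\nabla_0,\\
\mathcal A_1&=\nabla_0^*\nabla_1+\nabla_1^*\nabla_0+S^{1/2}\operatorname{diag}\big(2\varphi_j'(h_j)-\sqrt b\,\varphi_j''(h_j)z_j\big)S^{1/2},\\
\mathcal A_2&=\nabla_1^*\nabla_1+S^{1/2}\Phi^2S^{1/2}.
\end{aligned} \tag{8}$$

Here $L$ is the Ornstein–Uhlenbeck operator of the standard Gaussian vector

$$\eta=(1-S)^{1/2}\xi-S^{1/2}z .$$

Its inverse is explicit: $\mathcal A_0^{-1}=\int_0^1u^L\,du$. The operator $u^L$ replaces $\eta$ by $u\eta+\sqrt{1-u^2}\,\eta'$ and averages over an independent copy $\eta'$. It keeps the variables orthogonal to $\eta$ fixed.

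Starting from $W_0=S^{1/2}$ and $W_{-1}=0$, define

$$W_n=\mathcal A_0^{-1}\big(\delta_{n1}X-\mathcal A_1W_{n-1}-\mathcal A_2W_{n-2}\big), \tag{9}$$

and, for $n\ge1$,

$$\mathcal I_{R,n}=\frac1n\langle X,W_{n-1}\rangle,\qquad I_n=\mathcal I_{A,n}-\mathcal I_{B,n}. \tag{10}$$

Each coefficient is an explicit Gaussian integral. For polynomial $\varphi_i$ it is a finite sum of Wick contractions. Our main result is that these coefficients describe the true information.

**Theorem 1.** *Assume (2). Then $|I_n|\le K_nd$ for all $n\ge1$. There is $g_0>0$ such that, for all $0<|g|\le g_0$ and $k\ge1$,*

$$\Big|I(g)-\sum_{n=0}^kI_ng^n\Big|\le K_k\,d\,|g|^{k+1}+K(1+\Lambda)\,N\exp\big(-c|g|^{-2/(p+2)}\big). \tag{11}$$

*In particular the error is at most $K_k(1+\Lambda)N|g|^{k+1}$. The same statements hold separately for the output entropy and for the equivocation.*

The factor $\Lambda$ cannot be dropped for general $\varphi$. Take $N=1$, $A>0$ and $b_0=0$, and let $G$ be constant on an interval. Then $I(g)-I_0\to-\infty$ as $b\to0$, while every $I_n$ with $n\ge1$ stays bounded.

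## 4 Evaluation of the remainder

### 4.1 Estimates independent of the dimension

Let $\mathcal N$ be the Ornstein–Uhlenbeck operator of the whole vector $\omega$. For functions with values in any Euclidean space, set $\|v\|_l=\|(1+\mathcal N)^{l/2}v\|$. We use the following standard facts [10, Ch. 1], whose constants do not depend on any dimension.

1. The quantity $\|v\|_l^2$ is comparable to $\sum_{j\le l}\mathbb E|\partial^jv|^2$.
2. The gradient and its adjoint are bounded from $\|\cdot\|_{l+1}$ to $\|\cdot\|_l$. So is multiplication by a linear function of variance at most one, which is a directional derivative plus its adjoint.
3. A polynomial $v$ of degree at most $n$ satisfies $\|v\|_l\le(1+n)^{l/2}\|v\|$ and $(\mathbb E|v|^4)^{1/4}\le3^{n/2}\|v\|$.

The operator $\mathcal A_0^{-1}$ commutes with $\mathcal N$, so it is a contraction in each of these norms. The same is true of multiplication by $S^{1/2}$ or $(1-S)^{1/2}$.

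**Lemma 2.** *Let the functions $f_j(y,z)$ and their derivatives up to order $l$ be bounded by $M(1+|y|+|z|)^\alpha$, with $\alpha$ an integer. Put $F=\operatorname{diag}f_j(h_j,z_j)$. Then*

$$\|Fv\|_l\le K_{l,\alpha}M\|v\|_{l+\alpha}. \tag{12}$$

*If the $f_j$ vanish on $[-T,T]^2$, with $T\ge1$, then for every integer $m\ge0$*

$$\|Fv\|_l\le K_{l,\alpha,m}M\,T^{-m}\|v\|_{l+\alpha+m}. \tag{13}$$

*If in addition $v$ is a polynomial of degree at most $n$, then*

$$\|Fv\|_l\le K_{l,\alpha}M\,e^{-cT^2}3^{n/2}\|v\|_l . \tag{14}$$

*Proof.* The squared norms are sums over the components $v_j$, so we may fix $j$. The variables $h_j$ and $z_j$ are linear in $\omega$, with variances at most $a$ and $1$. For $r\le l$, Leibniz's rule gives

$$|\partial^r(f_jv_j)|\le K_lM(1+|h_j|+|z_j|)^\alpha\sum_{r'\le r}|\partial^{r'}v_j| .$$

Facts 1 and 2 now give (12).

If $f_j$ vanishes on the square, we may multiply the right side by the indicator of $\{|h_j|+|z_j|\ge T\}$. Bounding this indicator by $T^{-m}(|h_j|+|z_j|)^m$ gives (13). Using instead the Cauchy–Schwarz inequality, the Gaussian tail and Fact 3 gives (14). ∎

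Only the diagonal of $A$ has entered. Applying (12) to (8), and using $b\le a$, we obtain

$$\|\mathcal A_1v\|_l\le K_l\|v\|_{l+p+2},\qquad \|\mathcal A_2v\|_l\le K_l\|v\|_{l+2p+2}. \tag{15}$$

Also $\|S^{1/2}\operatorname{diag}(f_j)\|_l^2=\sum_jS_{jj}\|f_j\|_l^2$, so $\|W_0\|_l+\|X\|_l\le K_l\sqrt d$. Induction in (9) yields

$$\|W_n\|_l\le K_{n,l}\sqrt d . \tag{16}$$

In particular the $W_n$ are smooth, and $|I_n|\le K_nd$.

### 4.2 A network with a log-concave posterior

Set $T=|g|^{-1/(p+2)}$. By taking $g_0$ small we may assume that $T$ is large. We modify the network only where $|h_i|>T$ or $|z_i|>T$, and mark the modified objects with a tilde.

Fix a smooth function $\chi$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Define

$$\tilde\varphi_i(y)=\varphi_i(0)+\int_0^y\varphi_i'(u)\chi(u/T)\,du,\qquad \tilde G_i(y)=y+t\tilde\varphi_i(y),\qquad |t|\le|g| .$$

Then $|\tilde G_i'-1|+|\tilde G_i''|\le K|g|T^p=K/T^2$.

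Fix also a smooth even function $\theta$, non-decreasing on $[0,\infty)$, with $\theta=1$ on $[-1,1]$ and $\theta(u)=|u|/2$ for $|u|\ge3$. Take the noise of Section 3.2 with $\tau(z)=\theta(z/T)$, so that $\psi(z)=z$ for $|z|\le T$. We have

$$z\tau'\ge0,\qquad |z|\le3T\tau,\qquad |\tau'|\le K/T,\qquad |\tau''|\le K/T^2 .$$

By (4), $\lambda\ge\tau^2/2$ and $|\sigma|\le4T\tau^2$. Consequently

$$\tilde\mu_j\ge\tau^2\big(\tfrac18-K/T\big)\ge\tfrac1{16},$$

and Lemma 1 applies to the modified network.

As trial function we take the truncated series of the *original* network,

$$W=\sum_{n<k}t^nW_n .$$

The recursion (9) gives

$$\mathcal AW-Y=-t^k\mathcal A_0W_k+t^{k+1}\mathcal A_2W_{k-1}. \tag{17}$$

The two operators differ by

$$\tilde{\mathcal A}-\mathcal A=\tilde\nabla^*(\tilde\nabla-\nabla)+(\tilde\nabla-\nabla)^*\nabla+S^{1/2}FS^{1/2},\qquad \tilde\nabla-\nabla=-S^{1/2}F'\partial_z, \tag{18}$$

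where $F=\operatorname{diag}(\tilde\mu_j-\mu_j)$ and $F'=\operatorname{diag}(\tilde G_j'\tau-G_j')$. The entries of $F$ and $F'$ vanish on $[-T,T]^2$. They satisfy the growth condition of Lemma 2 with $\alpha=2p+2$ and $M\le K_l$, uniformly in $T$ and $t$. So does the coefficient $\tilde G_j'\tau$ of $\tilde\nabla$.

Each term of (18) contains $F$ or $F'$ once. By (12) and (13), there is $l_0$, depending only on $p$, such that

$$\|(\tilde{\mathcal A}-\mathcal A)W\|\le K_mT^{-m}\|W\|_{l_0+m}. \tag{19}$$

The Gaussian tail also gives

$$\|\tilde X-X\|+\|\tilde Y-Y\|\le Ke^{-cT^2}\sqrt d,\qquad \|\tilde X\|\le K\sqrt d .$$

Inserting these bounds and (17) into (7), we find

$$\Big|\frac{d\tilde{\mathcal I}}{dt}-\langle X,W\rangle\Big|\le K\sqrt d\,\Big(|t|^k\|\mathcal A_0W_k\|+|t|^{k+1}\|\mathcal A_2W_{k-1}\|+\|(\tilde{\mathcal A}-\mathcal A)W\|+e^{-cT^2}\big(\sqrt d+\|W\|\big)\Big). \tag{20}$$

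Choose $m=k(p+2)$ in (19), so that $T^{-m}=|g|^k$. By (15) and (16), the right side of (20) is at most $K_kd|g|^k$. Integrating in $t$ at fixed $T$, we obtain

$$\Big|\tilde{\mathcal I}(g)-\tilde{\mathcal I}(0)-\sum_{n=1}^k\mathcal I_{R,n}g^n\Big|\le K_kd|g|^{k+1}. \tag{21}$$

### 4.3 Return to the original network

**Lemma 3.** *For $t=0$ and for $t=g$, we have $|\tilde{\mathcal I}(t)-\mathcal I(t)|\le K(1+\Lambda)Ne^{-cT^2}$.*

*Proof.* We begin with a general comparison. Consider two outputs $V,V'$ and flags $D_i\in\{0,1\}$, with $V_i=V_i'$ whenever $D_i=0$. Suppose that, given $(s,h)$, the triples $(V_i,V_i',D_i)$ are independent and the law of the $i$-th depends only on $h_i$. Put $\varepsilon_i=\mathbb P(D_i=1)$. Then

$$\begin{aligned}
I(h;V'|s)-I(h;V|s)&\le H(D)+I(h;V'|V,D,s)\\
&\le\sum_i\big[H(D_i)+\varepsilon_i\,I(h_i;V_i'\mid V_i,D_i=1)\big].
\end{aligned} \tag{22}$$

The first line is the chain rule. For the second, write the last information as a difference of entropies of the flagged outputs. These outputs are independent given $(h,V,D)$, and removing conditions increases the other entropy.

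We apply (22) twice, each time in both directions. We drop the index $i$ and denote conditioning on $D=1$ by a superscript $\circ$. In both applications $\varepsilon\le2e^{-cT^2}$, and $H(D)\le\varepsilon\ln(e/\varepsilon)$. Units with $\varepsilon=0$ contribute nothing.

*Change of the noise.* Keep the transfer function fixed, and flag the unit when $|z|>T$. Use the noises $z$ and $\psi(z')$, where $z'=z$ at unflagged units. At flagged units, $z'$ is an independent copy of $z$ conditioned on $|z|>T$. Then

$$I^\circ(h;V'|V)\le H^\circ\big(\psi(z')-z\big)-H^\circ\big(\psi(z')\big)\le K\ln(e/\varepsilon).$$

The last step holds because both conditioned noises have second moment at most $1/\varepsilon$ and density at most $K/\varepsilon$. The same argument applies with $V$ and $V'$ exchanged. This proves the lemma for $t=0$. For $t=g$, it remains to compare $G$ and $\tilde G$ under Gaussian noise.

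*Change of the transfer function.* Flag the unit when $|h|>T$. Let $V$ use $G$ and let $V'$ use $\tilde G$. Give them the same Gaussian noise at unflagged units and independent Gaussian noises at flagged ones. We have

$$I^\circ(h;V'|V)=I^\circ(h;V,V')-I^\circ(h;V).$$

Introduce $h'=h+\sqrt b\,z''$, with an independent standard Gaussian $z''$. By (2), $\mathbb E^\circ h^2\le a/\varepsilon$ and $\mathbb E^\circ(G(h)-G(h'))^2\le Kb/\varepsilon$. The latter bound also holds for $\tilde G$. Bounding each entropy by that of a Gaussian with the same second moment, we get

$$I^\circ(h;V,V')\le I^\circ(h;h')+I^\circ(h;V|h')+I^\circ(h;V'|h')\le\tfrac12\ln(1+1/b)+K\ln(e/\varepsilon). \tag{23}$$

For $I^\circ(h;V)$ we have the lower bound $0$. If $G'$ has $q<\infty$ zeros, we may also condition on the interval of monotonicity that contains $h$. This gives

$$I^\circ(h;V)\ge H^\circ(G(h))-\tfrac12\ln(2\pi eb)\ge H^\circ(h)-\mathbb E^\circ\ln_-|G'(h)|-\ln(1+q)-\tfrac12\ln(2\pi eb). \tag{24}$$

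For $|y|>T\ge\sqrt a$, the density of $h$ is at most $Ke^{-T^2/4a}e^{-y^2/4a}$. Hence $H^\circ(h)\ge\ln(\varepsilon/K)$, and

$$\varepsilon\,\mathbb E^\circ\ln_-|G'(h)|\le Ke^{-T^2/4a}\int e^{-y^2/4a}\ln_-|G'(y)|\,dy .$$

When (24) is subtracted from (23), the terms in $b$ combine into $\frac12\ln(1+b)\le K$. Using the better of the two lower bounds, we obtain

$$\varepsilon\,I^\circ(h;V'|V)\le K\varepsilon\ln(e/\varepsilon)+K\Lambda e^{-T^2/4a}.$$

In the opposite direction we apply (24) to $\tilde G$. Since $\tilde G'\ge1/2$, the same bound holds with a constant in place of $\Lambda$. Summing over the units in (22) completes the proof. ∎

Equation (21) and Lemma 3 prove (11) for $\mathcal I_A$ and for $\mathcal I_B$. Subtracting the two proves Theorem 1. ∎

## 5 Polynomial non-linearities

For polynomials the order of the expansion can be allowed to grow as $g$ decreases.

**Theorem 2.** *Assume (2), and let each $\varphi_i'$ be a polynomial of degree at most $p$. Then $\Lambda\le K$ for $|g|\le g_0$, and*

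$$|I_n|\le K^n(n!)^{1+p/2}\,d\qquad(n\ge1).$$

*There is a constant $c_0>0$ such that, for $0<|g|\le g_0$ and $k=\lfloor c_0|g|^{-2/(p+2)}\rfloor$,*

$$\Big|I(g)-\sum_{n=0}^kI_ng^n\Big|\le KN\exp\big(-c|g|^{-2/(p+2)}\big). \tag{25}$$

*Proof.* For small $g$ we have $G_i'(y)=G_i'(0)\prod_w(1-y/w)$, with $G_i'(0)\ge1/2$ and at most $p$ complex roots $w$. Each factor satisfies

$$\ln_-|1-y/w|\le\ln(2+2|y|)+\ln_-|y-w| .$$

Indeed, the left side is at most $\ln2$ when $|w|\ge2|y|$, and at most $\ln_-|y-w|+\max(0,\ln2|y|)$ otherwise. The right side has a Gaussian integral bounded uniformly in $w$. Hence $\Lambda\le K$.

The operators $\mathcal A_1$ and $\mathcal A_2$ raise the degree by at most $p$ and $2p$, and $\mathcal A_0^{-1}$ does not raise it. So $W_n$ has degree at most $np$. By (15) and Fact 3, for $n\ge2$,

$$\|W_n\|\le Kn^{1+p/2}\|W_{n-1}\|+Kn^{p+1}\|W_{n-2}\| .$$

Induction gives $\|W_n\|\le K^n(n!)^{1+p/2}\sqrt d$, and with it the bound on $I_n$.

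Now take $k=\lfloor c_0T^2\rfloor$, and recall that $|g|T^{p+2}=1$. For small $c_0$,

$$|g|^n\|W_n\|\le\big(Kc_0^{1+p/2}\big)^n\sqrt d\le e^{-n}\sqrt d\qquad(1\le n\le k).$$

Thus $\|W\|\le K\sqrt d$, and the first two terms in the bracket of (20) are at most $Kk^{p+1}e^{-k}\sqrt d$.

In (18), the factors $F$ and $F'$ act on polynomials of degree at most $kp$. We may therefore use (14) in place of (13), which gives

$$\|(\tilde{\mathcal A}-\mathcal A)W\|\le Ke^{-cT^2}3^{kp/2}(1+kp)^{l_0/2}\sqrt d .$$

After decreasing $c_0$ and $g_0$ if necessary, the right side of (20) is at most $Kde^{-cT^2}$. Integrating in $t$ and applying Lemma 3 proves (25). ∎

Factorial growth cannot be avoided in a bound that is uniform in the noise. Take $A=a1$, $b_0=0$, $\varphi=-y^3$ and $g<0$, so that $G$ is increasing. As $b\to0$,

$$I(g)-I_0\to N\,\mathbb E\ln(1-3gh_1^2).$$

The remainder in (11) is uniform in $b$, so the $I_n$ converge to the asymptotic coefficients of this limit:

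$$I_n\to-N(3a)^n(2n-1)!!/n .$$

## 6 The first two orders and the cubic non-linearity

Write $S^A$ and $S^B$ for the two values of $S$. Equation (10) gives

$$I_1=\sum_i\big(S^A-S^B\big)_{ii}\,\mathbb E\varphi_i'(h_i). \tag{26}$$

For $\varphi=-y^3$ this is the cubic formula of [1]. Theorem 1 shows that its error is at most $KNg^2$, even when $b$ is much smaller than $|g|$.

For the second order, note that $W_0$ is constant, so

$$W_1=\mathcal A_0^{-1}\Big[S^{1/2}\Phi-S^{1/2}\operatorname{diag}\big(2\varphi_j'(h_j)-\sqrt b\,\varphi_j''(h_j)z_j\big)S\Big].$$

In $\langle X,W_1\rangle$ we let $\mathcal A_0^{-1}=\int_0^1(1-r)^L\,dr$ act on $X$. The field $h$ equals $\sqrt b\,S^{1/2}\eta$ plus a vector independent of $\eta$. The operator $(1-r)^L$ therefore replaces $h$ by a copy $h^r$ with the same law, for which

$$\operatorname{Cov}(h_i^r,h_j)=A_{ij}-rbS_{ij},\qquad \operatorname{Cov}(h_i^r,z_j)=r\sqrt b\,S_{ij}.$$

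Put $\kappa_{ij}(r)=\mathbb E\big[\varphi_i'(h_i^r)\varphi_j'(h_j)\big]$. Gaussian integration by parts gives

$$\sqrt b\,\mathbb E\big[\varphi_i'(h^r_i)\varphi_j''(h_j)z_j\big]=rbS_{ij}\,\mathbb E\big[\varphi_i''(h^r_i)\varphi_j''(h_j)\big]=-r\kappa_{ij}'(r).$$

After one integration by parts in $r$, we arrive at

$$\mathcal I_{R,2}=\frac12\sum_iS_{ii}\int_0^1\kappa_{ii}\,dr-\frac12\sum_{ij}S_{ij}^2\Big(\kappa_{ij}(1)+\int_0^1\kappa_{ij}\,dr\Big). \tag{27}$$

As a check, $\varphi=y$ gives $\frac12\operatorname{tr}S-\operatorname{tr}S^2$. This is the coefficient of $g^2$ in $\frac12\ln\det\big(1+(1+g)^2R/b\big)$.

For the cubic non-linearity, $\kappa_{ij}(r)=9A_{ii}A_{jj}+18(A_{ij}-rbS_{ij})^2$. Hence

$$\begin{aligned}
\mathcal I_{R,2}={}&\frac32\sum_iS_{ii}\big(9A_{ii}^2-6bA_{ii}S_{ii}+2b^2S_{ii}^2\big)\\
&-3\sum_{ij}S_{ij}^2\big(3A_{ii}A_{jj}+6A_{ij}^2-9bA_{ij}S_{ij}+4b^2S_{ij}^2\big).
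\end{aligned} \tag{28}$$

The coefficient $I_2$ is the value of (28) at $S=S^A$ minus its value at $S=S^B$. The resulting approximation has error at most $KN|g|^3$.

The approximate second order term in eq. (54) of [2] contains the square of a trace, and is found there to grow as $N^2$. Since $|I_2|\le KN$, such growth is absent from the exact coefficient.

## 7 Strong and non local non-linearities

It was asked in [1] whether the non-linearity raises or lowers the information as the noise and the correlations vary. For saturating transfer functions this can be answered without an expansion.

In this section $G:\mathbb R^N\to\mathbb R^N$ is any continuously differentiable map whose Jacobian $\partial G$ is polynomially bounded. Assumption (2) is not needed. Set

$$Q=\mathbb E\big[\partial G(h)^T\partial G(h)\big].$$

**Theorem 3.** *If $B$ is invertible, then*

$$I(x;V)\le\frac12\ln\frac{\det(1+AQ/b)}{\det(1+BQ/b)}. \tag{29}$$

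*In particular $I(x;V)\le I_0$ whenever $Q\preceq1$.*

*Proof.* Put $\Gamma=B^{-1}-A^{-1}\succeq0$, and let $O_t=\sqrt t\,\Gamma^{1/2}h+w$ with an independent standard Gaussian vector $w$. Since $\operatorname{Cov}(h|O_1)=B$, the pair $(\mathbb E[h|O_1],h)$ has the law of $(Jx,h)$. Hence

$$I(x;V)=I(O_1;V)=\tfrac12\ln\det(AB^{-1})-I(h;O_1|V).$$

Let $E_t=\mathbb E\operatorname{Cov}(h|V,O_t)$. The relation between information and mean square error [11] states that

$$\frac{d}{dt}I(h;O_t|V)=\tfrac12\operatorname{tr}(\Gamma E_t).$$

The van Trees inequality [12] bounds $E_t$ from below by the inverse of the sum of the prior and average Fisher information matrices:

$$E_t\succeq\big(A^{-1}+t\Gamma+Q/b\big)^{-1}.$$

Integrating over $0\le t\le1$, we get

$$I(h;O_1|V)\ge\tfrac12\ln\det(B^{-1}+Q/b)-\tfrac12\ln\det(A^{-1}+Q/b),$$

which proves (29).

The right side of (29) is the information carried by $Q^{1/2}h+\sqrt b\,z$. If $Q\preceq1$, this output can be obtained from $h+\sqrt b\,z$ by applying $Q^{1/2}$ and adding independent noise. It therefore carries at most $I_0$. ∎

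Thus $\tanh(\beta y)/\beta$ never transmits more than the linear channel, for any $\beta$ and any input correlations. For the network (1), the bound (29) agrees with $I_0+gI_1$ to first order.

Without input noise, bounds of the type (29) go back to Efroimovich (see [13]), and the monotonicity under contractions is due to Aishwarya and Li [14]. The combination of [11] with the van Trees inequality is also known [15]. Theorem 3 uses it to control the difference between the output entropy and the equivocation, which separate upper bounds on the two do not do.

## 8 Final remarks

We have shown that the information carried by a weakly non-linear two layer network has an asymptotic expansion to all orders, with explicit coefficients and a remainder at most proportional to $N$. The small parameter is $g$ itself, rather than $g/b$ or a product of $g$ with a power of $N$.

The uniformity in $J$ is useful for the Infomax problem proposed in [1]. Consider any family of couplings with $A_{ii}\le a$. A maximizer of the series truncated at order $k$ attains the largest information in that family up to $K_k(1+\Lambda)N|g|^{k+1}$.

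Some questions remain open. Theorems 1 and 2 concern small local non-linearities, and we have not optimized $g_0$ or the other constants. For the cubic case, the best bound on $|I_n|/N$ that is uniform in the noise lies between $n!$ and $(n!)^2$, up to exponential factors. We have not determined its exact order.
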